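# On the poles of a Kazantzis–Kravaris / Luenberger observer: entropy is the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known existence theorems for the nonlinear Luenberger observer require every pole to be faster than the rate at which solutions diverge in backward time. We show that the real constraint is set by entropy. For a smooth backward distinguishable system on a compact subset of $\mathbb R^n$, almost every stable linear filter gives an observer if its decay rates, without the $2n$ largest, add up to more than twice the topological entropy. In particular, when the entropy is zero, the poles of an observer of dimension $2n+1$ can be placed almost anywhere. The factor two is optimal for every flow with positive entropy: a filter whose rates add up to less fails for a non-negligible set of output maps. For mean square reconstruction, we prove corresponding results with the Kolmogorov–Sinai entropy as threshold.

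## 1. Introduction

Let a system be given by
$$\dot x=f(x),\qquad y=h(x),\tag{1}$$
where $x$ is in $\mathbb R^n$, $y$ is in $\mathbb R^p$, $f$ is $C^\infty$ and $h$ is locally Lipschitz. A Kazantzis–Kravaris / Luenberger observer [15, 17] passes $y$ through a stable linear filter and reads the estimate from the filter state:
$$\dot z=Az+By,\qquad \hat x=T^*(z),\qquad z\in\mathbb R^m.\tag{2}$$

For an observable linear system, the poles, i.e. the eigenvalues of $A$, may be put almost anywhere in the open left half-plane. For nonlinear systems, Andrieu and Praly [2] proved that almost any choice works, provided the past output determines the state, $m$ is large enough, and the poles lie to the left of a bound depending on the system. This last restriction excludes slow filters, which one would like to use against noise. We ask how much of it is needed.

Section 2 contains the statements and Section 3 the proofs. The first theorem replaces the restriction by an inequality between the poles and the topological entropy. The second is a converse valid for every flow. Together they give, up to an additive term $2n+1$, the dimension required by poles of a given speed. A third theorem deals with mean square reconstruction. Lastly, an example shows that the obstruction can persist for all contracting filters, linear or not.

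*Some notations:* $X(x,t)$ is the solution of (1) issued from $x$, and $\psi_sx=X(x,-s)$. We work on a compact set $\mathcal X$ with $\psi_s\mathcal X\subset\mathcal X$ for $s\ge0$. After a cutoff away from $\mathcal X$, we may assume that $f$ has compact support. We let $L\ge1$ bound $|f|$ and $|Df|$. The open $r$-neighborhood of a set $U$ is $U+r$. We put
$$d_R(x,x')=\max_{0\le s\le R}|\psi_sx-\psi_sx'|,\qquad \mathcal B_R(x,\eta)=\{x'\in\mathcal X: d_R(x,x')\le\eta\}.$$

The topological entropy of $\psi_1$ on $\mathcal X$ is $\mathcal H$. An *ergodic measure* is a probability $\mu$ on $\mathcal X$ which is invariant and ergodic for the flow, and $\mathcal H_\mu$ is its Kolmogorov–Sinai entropy. The variational principle [25] says that $\mathcal H=\sup_\mu\mathcal H_\mu$.

A *Hurwitz pair* is a pair $(A,B)$ in $\mathbb R^{m\times m}\times\mathbb R^{m\times p}$ with $A$ Hurwitz. "Almost every pair" refers to Lebesgue measure. The *rates* $\sigma_1\le\dots\le\sigma_m$ are the numbers $-\operatorname{Re}\lambda$, where $\lambda$ runs over the poles with multiplicity. For $k<m$ we write
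$$S(A)=\sigma_1+\dots+\sigma_m=-\operatorname{tr}A,\qquad S_k(A)=\sigma_1+\dots+\sigma_{m-k}.$$

## 2. Results and comments

### 2.1. The function $T$ and the role of the poles

**Definition (Observer).** A Hurwitz pair *gives an observer* if there is a continuous $T^*$ such that $T^*(z(t))-x(t)\to0$ along every solution of (1), (2) with $x(t)$ in $\mathcal X$ for all $t\ge0$.

**Definition (Distinguishability).** Two points $x,x'$ of $\mathcal X$ are *distinguishable* if $h(\psi_sx)\ne h(\psi_sx')$ for some $s\ge0$. The system is *backward distinguishable* if all distinct points are.

As in [2], the central object is the continuous function
$$T(x)=\int_0^\infty e^{As}B\,h(\psi_sx)\,ds,\qquad x\in\mathcal X.\tag{3}$$
Along solutions in $\mathcal X$, we have $z(t)-T(x(t))=e^{At}[z(0)-T(x(0))]$. Hence, if $T$ is injective, any continuous extension $T^*$ of its inverse yields an observer.

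Conversely, let $\mathcal R$ be the closure of the set of positively recurrent points whose orbit lies in $\mathcal X$. It contains the support of every ergodic measure. If the pair gives an observer, the choice $z(0)=T(x)$ shows that $T^*(T(x))=x$ at these recurrent points, and therefore on $\mathcal R$. So $T$ must be injective on $\mathcal R$.

Injectivity is proved in [2] for generic sets of $n+1$ complex poles, and in [7] for generic real filters of dimension $2n+1$ per output. Related results appear in output regulation [18] and in reservoir computing [1, 11], whose link with observers is discussed in [5]. All of them take the filter fast enough for (3) to be differentiable in $x$.

For slower filters, $T$ may be nowhere differentiable [13] and may increase the dimension of an attractor [3]. We know of no general injectivity theorem in this range.

### 2.2. Injectivity of $T$

**Theorem 1 (Injectivity).** *Let $m>2n$. For almost every Hurwitz pair satisfying*
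$$S_{2n}(A)>2\mathcal H,\tag{4}$$
*the function $T$ separates all distinguishable points of $\mathcal X$. If the system is backward distinguishable, almost every such pair gives an observer.*

*Remark.*

1. If $\mathcal H=0$, condition (4) holds for every Hurwitz matrix of dimension $2n+1$. This covers all planar systems and, more generally, all systems whose recurrent solutions are constant or periodic, however fast their transients are.
2. For $p=1$, the filter of [2] has real dimension $2n+2$, and (4) reads $\operatorname{Re}\lambda_i<-\mathcal H$.
3. A bounded open set which is not backward invariant is handled as in [2]: cut off $f$ outside the region where distinguishability is tested, and take for $\mathcal X$ a large ball. Then $\mathcal H$ is the entropy of the modified flow.
4. If $f$ is only $C^k$, the same proof works with $\mathcal H+nL/k$ in place of $\mathcal H$. The earlier conditions remain useful, since they need only one derivative and, for small $m$, do not always imply (4).

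### 2.3. Loss of injectivity

No converse can hold for all outputs. Indeed, given a Hurwitz $n\times n$ matrix $A$, the choice $B=I$, $h(x)=f(x)-Ax$ gives $T(x)=x$. We therefore consider typical outputs, as in delay embedding theory [22].

Fix a cube containing $\mathcal X+1$ and an integer $q>n+1$. Let $W$ be the Sobolev space of order $q$ of $\mathbb R^p$-valued functions periodic with respect to this cube, and let $(e_j)$ be its trigonometric orthonormal basis. Given any locally Lipschitz $h_0$ and independent standard Gaussian variables $\xi_j$, put
$$h=h_0+\sum_j\xi_je_j.\tag{5}$$
The series converges almost surely in $C^{q-n-1}$, and $q$ may be as large as we wish.

**Theorem 2 (Loss of injectivity).** *Let $(A,B)$ be a controllable Hurwitz pair of any dimension, and let $h$ be given by (5).*

1. *If $S(A)<2\mathcal H$, then with positive probability $T$ is not injective on $\mathcal R$, so that the pair gives no observer.*
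2. *If $S(A)<\mathcal H$, this happens with probability one.*
3. *With probability one, all distinct points of $\mathcal X$ which are not both equilibria are distinguishable. If $\mathcal X$ has at most countably many equilibria, the system is almost surely backward distinguishable.*

No hyperbolicity is assumed. Item 3 shows that the information is present in the output and is lost by the filter.

The following heuristic explains the two thresholds. There are about $e^{\mathcal HR}$ pasts of length $R$, and each confines $z$ to a region of volume about $e^{-S(A)R}$. These regions must overlap when $S(A)<\mathcal H$. As in the birthday problem, some of them are likely to overlap as soon as $S(A)<2\mathcal H$.

Entropy is known to be the least bit rate for estimation across a digital channel [16, 23]. Here there is no channel, and the volume contraction rate of the filter takes the place of the bit rate.

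**Corollary 3 (Pole assignment).** *Assume $\mathcal X$ has at most countably many equilibria. For $\sigma>0$, let $m(\sigma)$ be the least dimension such that, for every locally Lipschitz $h$ making the system backward distinguishable, almost every pair with all rates larger than $\sigma$ gives an observer. Then*
$$\frac{2\mathcal H}{\sigma}\;\le\; m(\sigma)\;\le\;\frac{2\mathcal H}{\sigma}+2n+1.\tag{6}$$
*There is a dimension in which, for every such $h$, almost every Hurwitz pair gives an observer if and only if $\mathcal H=0$.*

In particular $\mathcal H=\frac12\lim_{\sigma\to0}\sigma\,m(\sigma)$, so the entropy can be read from the size of slow observers.

### 2.4. Reconstruction in the mean

In practice, $T^*$ is often fitted by least squares on a long trajectory. Given an ergodic measure $\mu$, let
$$\mathcal E_\mu=\inf_{T^*\text{ continuous}}\int|T^*(T(x))-x|^2\,d\mu(x).$$
By the ergodic theorem, the integral is the long run mean square error of (2), for $\mu$-almost every $x(0)$ and every $z(0)$.

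**Theorem 4 (Mean square reconstruction).** *Let $\mu$ be an ergodic measure.*

1. *If the system is backward distinguishable and $m>n$, then $\mathcal E_\mu=0$ for almost every Hurwitz pair with $S_n(A)>\mathcal H_\mu$.*
2. *If $(A,B)$ is a controllable Hurwitz pair with $S(A)<\mathcal H_\mu$ and $h$ is given by (5), then $\mathcal E_\mu>0$ almost surely.*

*Remark.*

1. For delay coordinates, the gain of a factor two in almost sure statements, and a converse, are due to Barański, Gutman and Śpiewak [4]. Their threshold is a dimension. The regime $S(A)<\mathcal H_\mu$ corresponds to the fat solenoidal attractors studied by Tsujii [24] for a scalar filter driven by an expanding circle map.
2. On the classical Lorenz attractor, the earlier conditions require all rates to exceed about $22.8$, the strongest contraction rate at the origin. The entropy of the physical measure is numerically about $0.9$. With $m=7$ and nearly equal rates, Theorem 4 places the transition between rates of about $0.13$ and $0.23$.

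### 2.5. Filters tuned to the system

In Theorem 2, the filter is linear and is chosen before the output. For some systems, neither tuning, nor a nonlinear injection $B(y)$ as in [2], nor nonlinear dynamics as in [21], can remove the obstruction.

**Proposition 5.** *There is a $C^\infty$ backward distinguishable system, with $n=3$, $p=1$ and $\mathcal H=\log2$, having the following property. Let $F(z,y)$ and $F_z=\partial F/\partial z$ be continuous, with $PF_z+F_z^\top P\le-I$ for a constant positive definite $P$. If the filter $\dot z=F(z,y)$ gives an observer, then $\inf\operatorname{tr}F_z\le-\mathcal H$.*

For this system, every observer $\dot z=Az+B(y)$ satisfies $S(A)\ge\mathcal H$, whatever its dimension.

## 3. Proofs

### 3.1. Proof of Theorem 1

The first ingredient is a covering estimate. It is a consequence of Yomdin's theory and is derived in the appendix.

**Lemma 6.** *For each $\theta>0$ there is $\eta>0$ with the following property. For each $\sigma>0$, every ball $\mathcal B_R(x,\eta)$ is covered by $O(e^{(\theta+n\sigma)R})$ sets of $d_R$-diameter at most $e^{-\sigma R}$, uniformly in $x\in\mathcal X$ and $R\ge1$.*

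The second ingredient replaces the lemma of Coron [10] used in [2]. We keep his idea of exploiting the finite order of zeros in $\lambda$, but use no differentiability in $x$.

**Lemma 7.** *Let $\mathcal P\subset\mathcal X^2$ be compact, $k<m$ a nonnegative integer and $a\ge0$. Assume that, for each $\sigma>0$ and all $R\ge1$, $\mathcal P$ is covered by $O(e^{(a+k\sigma)R})$ products of two sets of $d_R$-diameter at most $e^{-\sigma R}$. Then, for almost every Hurwitz pair with $S_k(A)>a$, we have $T(x)\neq T(x')$ for all distinguishable $(x,x')$ in $\mathcal P$.*

*Proof.* Matrices with a multiple eigenvalue form a null set. Near any other matrix, let $\lambda_i$ run over the real eigenvalues and one eigenvalue of each conjugate pair. Put $\mathbb K_i=\mathbb R$ or $\mathbb C$ accordingly. Choose left eigenvectors $l_i$ over $\mathbb K_i$, depending smoothly on $A$, and set
$$b_i=l_iB,\qquad \zeta_i=(\lambda_i,b_i)\in\mathbb K_i^{1+p}.$$
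The map $A\mapsto(\lambda_i)$ is a submersion, and for fixed $A$ the map $B\mapsto(b_i)$ is an isomorphism. So it suffices to show that the bad values of $\zeta=(\zeta_i)$ form a null set.

For $u=(x,x')$ in $\mathcal P$, the function
$$G_u(\lambda)=\int_0^\infty e^{\lambda s}[h(\psi_sx)-h(\psi_sx')]\,ds$$
is holomorphic on $\operatorname{Re}\lambda<0$. It and its $\lambda$-derivatives are continuous in $(u,\lambda)$. If $x$ and $x'$ are distinguishable, $G_u$ is not identically zero, by injectivity of the Laplace transform. The equality $T(x)=T(x')$ means that $b_iG_u(\lambda_i)=0$ for all $i$.

Suppose this holds for a distinguishable $u$. For each $i$, we select a $\mathbb K_i$-valued function $\Phi_i(u,\zeta_i)$ and one coordinate of $\zeta_i$.

- If $G_u(\lambda_i)\ne0$, take $\Phi_i=b_iG_u(\lambda_i)$, and select an entry of $b_i$ which multiplies a nonzero component.
- If $G_u(\lambda_i)=0$, some component of $G_u$ has a zero of finite order $j\ge1$ at $\lambda_i$. Take for $\Phi_i$ its derivative of order $j-1$, and select $\lambda_i$.

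With $\partial_i$ denoting differentiation in the selected coordinate, we get
$$\Phi_i(u,\zeta_i)=0,\qquad \partial_i\Phi_i(u,\zeta_i)\ne0\qquad\forall i.\tag{7}$$
There are countably many possible selections. Fix one, and let $\Sigma$ be the set of $(u,\zeta)$ satisfying (7), with $u\in\mathcal P$, $\operatorname{Re}\lambda_i<0$ and $S_k>a$. This set is locally compact. By Lindelöf's theorem, it suffices to show that each of its points has a compact neighborhood in $\Sigma$ whose projection on the $\zeta$ space is null.

Let $(u^0,\zeta^0)$ be such a point. Below, $\sigma_j$ and $S_k$ refer to $\zeta^0$. Put $\sigma=\sigma_{m-k}$ and $\rho_i=\min\{\sigma,-\operatorname{Re}\lambda_i^0\}$, so that
$$\sum_i\rho_i\dim_{\mathbb R}\mathbb K_i=S_k+k\sigma.\tag{8}$$
Choose $\varepsilon$ in $(0,\sigma_1)$ with $m\varepsilon<S_k-a$. Take a compact product neighborhood of $(u^0,\zeta^0)$, convex in each coordinate of $\zeta$, on which $S_k>a$, $|\lambda_i-\lambda_i^0|\le\varepsilon/2$, and $\partial_i\Phi_i$ differs from its value at the center by at most half the modulus of this value.

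Let $(u,\zeta)$ and $(u',\zeta')$ be points of $\Sigma$ in this neighborhood. Assume that $\zeta$ and $\zeta'$ have the same unselected coordinates, and that $u$ and $u'$ lie in the same member of the covering. For a constant $c>0$, we have
$$c|\zeta_i-\zeta_i'|\le|\Phi_i(u,\zeta_i')|=|\Phi_i(u,\zeta_i')-\Phi_i(u',\zeta_i')|=O(e^{-(\rho_i-\varepsilon)R}).$$
The last estimate follows by splitting the integral at $s=R$. The output differences associated with $u$ and $u'$ differ by $O(e^{-\sigma R})$ before $R$, and are bounded afterwards.

By (8), for fixed unselected coordinates, the selected ones therefore lie in a set of measure
$$O\big(e^{(a+k\sigma)R}\,e^{-(S_k+k\sigma-m\varepsilon)R}\big).$$
This tends to zero as $R\to\infty$, and Fubini's theorem concludes the proof. $\square$

Now let $\theta>0$ and take $\eta$ from Lemma 6. By the definition of entropy, $\mathcal X$ is covered by $O(e^{(\mathcal H+\theta)R})$ balls $\mathcal B_R(\cdot,\eta)$. Hence Lemma 7 applies with $\mathcal P=\mathcal X^2$, $k=2n$ and $a=2\mathcal H+4\theta$. Letting $\theta$ tend to zero along a sequence proves Theorem 1. $\square$

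### 3.2. Proof of Theorem 2

We first construct many orbits which stay away from themselves and from each other. Along them, the output can be perturbed independently, which bounds the probability densities of values of $T$. Coincidences then follow from the classical second moment and energy methods [14, 19].

The Brin–Katok theorem [6] states that, for an ergodic $\mu$ and $\mu$-almost every $x$, the upper and lower limits of $-R^{-1}\log\mu(\mathcal B_R(x,\eta))$ as $R\to\infty$ both increase to $\mathcal H_\mu$ as $\eta\downarrow0$. (For a flow, apply it to an ergodic time-$t$ map.) We use two consequences, valid for every $\theta>0$.

**(B1)** For each $\eta>0$, there are increasing compact sets $F_j$, with union of full measure, such that $F_j$ is covered by at most $je^{(\mathcal H_\mu+\theta)R}$ balls $\mathcal B_R(\cdot,\eta)$, for all $R\ge0$.

To see this, define $F_j$ by the inequalities $\mu(\mathcal B_R(x,\eta/2))\ge j^{-1}e^{-(\mathcal H_\mu+\theta)R}$, $R\ge0$, and take a maximal $\eta$-separated subset.

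**(B2)** There are $\eta,c>0$ and a set of positive measure on which $\mu(\mathcal B_R(x,\eta))\le ce^{-(\mathcal H_\mu-\theta)R}$ for all $R\ge0$.

For $\ell\in\{1,2\}$ and $u\in\mathcal X^\ell$, let $\Gamma(u,R)$ be the set of points $\psi_sx$, where $0\le s\le R$ and $x$ is a component of $u$. The next lemma rests on a principle familiar from data compression [20]: long repetitions are incompatible with positive entropy.

**Lemma 8.** *Let $\mu$ be ergodic, $0<H'<\mathcal H_\mu$, $0<\varepsilon<1$, and let $M\ge2$ be an integer. There is a compact set $E\subset(\operatorname{supp}\mu)^\ell$ of positive $\mu^\ell$-measure such that the following holds, with $\nu$ the normalized restriction of $\mu^\ell$ to $E$. For all sufficiently large integers $N$, with $r=e^{-\varepsilon N}$, and for all $u\in E$:*

*(a) each component $x$ of $u$ satisfies $|\psi_sx-\psi_{s'}x|\ge r\min\{1,|s-s'|\}$ for $s,s'\in[0,MN]$;*

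*(b) if $u=(x,x')$, the distance between $\Gamma(x,MN)$ and $\Gamma(x',MN)$ is at least $r$;*

*(c) $\nu\{v:\Gamma(v,N)\subset\Gamma(u,MN)+r\}\le e^{-\ell H'N}$.*

*Proof.* Write $H=\mathcal H_\mu$, $\delta=\varepsilon/(2L)$ and $R=(M+1)N$. Gronwall's inequality gives
$$|x-x'|\le r,\quad |t|\le\delta N+1\quad\Longrightarrow\quad|\psi_tx-\psi_tx'|\le e^Le^{-\varepsilon N/2}.\tag{9}$$
Choose $\theta$ in $(0,H-H')$ with $4\theta(M+1)<H\delta$. By (B1) and (B2), there are $\eta>0$ and a compact set $E_0\subset\operatorname{supp}\mu$ of positive measure such that, for all $t\ge0$:

- subsets of $E_0$ of $d_t$-diameter at most $\eta$ have outer measure $O(e^{-(H-\theta)t})$;
- $E_0$ has a covering $\mathcal C_t$ by $O(e^{(H+\theta)t})$ sets of $d_t$-diameter at most $\eta/2$.

Call $x$ *$N$-regular* if every closed interval of length $\delta N/2$ in $[0,R]$ contains a time $t$ with $\psi_tx\in E_0$. By the ergodic theorem, almost every $x$ is $N$-regular for all large $N$. We divide the time axis into grid intervals of length $N^{-2}$, and put $t_0=1/(3L)$.

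*Step 1: returns of an orbit near itself.* Consider the $N$-regular points $x\in E_0$ for which
$$|\psi_sx-\psi_{s'}x|<r\quad\text{for some } s,s'\in[0,MN]\text{ with }s'-s\ge t_0.\tag{10}$$
For each of them, choose $t\in[s'+\delta N/2,s'+\delta N]$ with $\psi_tx\in E_0$. Classify these points according to the grid intervals of $s,s',t$, the integers $\lceil s'\rceil$ and $\lceil R-t\rceil$, a member of $\mathcal C_{\lceil s'\rceil}$ containing $x$, and a member of $\mathcal C_{\lceil R-t\rceil}$ containing $\psi_tx$. The number of classes is at most
$$N^{O(1)}e^{(H+\theta)(R-\delta N/2)}.$$

Let $x$ and $\tilde x$ be in the same class. Their orbits are $(\eta/2+LN^{-2})$-close on $[0,s']$ and on $[t,R]$. For a time $\tau\in[s',t]$, put $\pi=s'-s$, and let $j=O(N)$ be the integer such that $\tau-j\pi\in[s,s')$. Applying (9) $j$ times to each orbit gives
$$|\psi_\tau x-\psi_{\tau-j\pi}x|+|\psi_\tau\tilde x-\psi_{\tau-j\tilde\pi}\tilde x|=O(Ne^{-\varepsilon N/2}),$$
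where $\tilde\pi$ is the corresponding lag for $\tilde x$. Since $j|\pi-\tilde\pi|=O(1/N)$, the two orbits are $(\eta/2+o(1))$-close at time $\tau$ as well.

So each class has $d_R$-diameter at most $\eta$ when $N$ is large. The total measure of the classes is then at most
$$N^{O(1)}e^{2\theta R-H\delta N/2},\tag{11}$$
which is summable in $N$.

*Step 2: approaches to another orbit.* Fix $x'\in\mathcal X$, and consider the $N$-regular $x\in E_0$ with $|\psi_{s'}x-\psi_sx'|<r$ for some $s,s'\in[0,MN]$. Use the same classification. By (9), for $\tau\in[s',t]$ the point $\psi_\tau x$ is $o(1)$-close to $\psi_{\tau-s'+s}x'$. So the classes again have $d_R$-diameter at most $\eta$, and the bound (11) holds uniformly in $x'$.

By Fubini's theorem and the Borel–Cantelli lemma, for almost every $u\in E_0^\ell$ and all large $N$, no component of $u$ satisfies (10), and (b) holds. Take for $E$ a compact set of positive measure on which this is true from a common value of $N$ on.

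*Step 3: proof of (a).* Only the case $|s-s'|<t_0$ remains. Put $s$ and $s'$ in an interval of length $t_0$ inside $[0,MN]$, and let $V$ be the velocity of the orbit at its left end. On this interval the velocity differs from $V$ by at most $(e^{1/3}-1)|V|\le|V|/2$. Since (10) fails for the two ends, we have $\frac32t_0|V|\ge r$. Hence
$$|\psi_sx-\psi_{s'}x|\ge\tfrac12|V||s-s'|\ge r|s-s'|.$$

*Step 4: proof of (c).* Suppose $x\in E_0$ and $\Gamma(x,N)\subset\Gamma(u,MN)+r$. For each integer $j$ in $[0,1/\delta]$, the point $\psi_{j\delta N}x$ is $r$-close to the position of a component of $u$ at some time in $[0,MN]$. Record this component and the grid interval of this time.

This defines $N^{O(1)}$ classes. By (9), each has $d_N$-diameter $o(1)$. So these points $x$ have total measure at most $N^{O(1)}e^{-(H-\theta)N}$, uniformly in $u$. Taking the $\ell$th power and dividing by $\mu^\ell(E)$ gives (c) for large $N$. $\square$

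Write $T_g$ for the function (3) with $h$ replaced by $g$. Put
$$Z_g(x)=T_g(x)\quad\text{if }\ell=1,\qquad Z_g(x,x')=T_g(x)-T_g(x')\quad\text{if }\ell=2.$$

**Lemma 9.** *Let $(A,B)$ be a controllable Hurwitz pair with $S(A)<\ell\mathcal H_\mu$. There are $E$ and $\nu$ as in Lemma 8, and a $\nu\otimes\nu$-integrable function $w:E^2\to[0,\infty]$, infinite on the diagonal, such that every finite value $w(u,v)$ bounds the probability density of*
$$Z_h(v)-Z_h(u)\quad\text{if }\ell=1,\qquad (Z_h(u),Z_h(v))\quad\text{if }\ell=2.$$
*Moreover, the covariance of $Z_h(u)$ and its inverse are bounded on $E$.*

*Proof.* Let $\Lambda$ be a bounded linear map from $C^0(\mathcal X,\mathbb R^p)$ to $\mathbb R^d$. Then $\Lambda h$ is Gaussian with covariance $\Lambda\Lambda^*$, the adjoint being taken in $W$. For any $g_1,\dots,g_d$ in $W$, the Cauchy–Schwarz and Hadamard inequalities for Gram determinants give
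$$\det(\Lambda\Lambda^*)^{-1/2}\le\frac{\prod_j\|g_j\|_W}{|\det(\Lambda g_1,\dots,\Lambda g_d)|}.\tag{12}$$
The left-hand side bounds the density of $\Lambda h$. So we need suitable test functions.

Write $S=S(A)$. Choose $M\geq 2$ so that $\int_{MN}^\infty|e^{As}B|\,ds=O(e^{-(S+2)N})$, and put
$$K=m(m^2+2)(q+1)+m^2.$$
Choose $\varepsilon<1/K$ and $H'<\mathcal H_\mu$ with $S+K\varepsilon<\ell H'$, and apply Lemma 8. Below, $N$ is large and the constants do not depend on $N$, $u$ or $v$.

*Step 1: test functions.* Let $x$ be a component of $v\in E$, and let $s_0\in[0,N]$. Put
$$\Delta=\frac r{2mL},\qquad \varrho=r^{m^2+2},\qquad s_j=s_0+j\Delta\quad(0\le j<m).$$
Let $\varphi:\mathbb R^n\to[0,1]$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Let $g_{ji}$ be the periodic extension of $\varphi((\,\cdot-\psi_{s_j}x)/\varrho)$ times the $i$th basis vector of $\mathbb R^p$. Its norm in $W$ is $O(\varrho^{-q})$. On $\mathcal X$, it is supported at distance less than $r$ from $\psi_{s_0}x$.

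By (a), during $[0,MN]$ the orbit of $x$ meets this support only when $|s-s_j|\le\varrho/r$. By (b), the orbit of the other component of $v$, if any, does not meet it during that time. With $B_i$ the $i$th column of $B$, it follows that
$$Z_{g_{ji}}(v)=\pm\gamma_j\,e^{As_0}\big[e^{j\Delta A}B_i+O(\varrho/r)\big]+O(e^{-(S+2)N}),\tag{13}$$
where $\gamma_j=\int_0^{MN}|g_{ji}(\psi_sx)|\,ds\ge\varrho/(2L)$.

Put $A_\Delta=(e^{\Delta A}-I)/\Delta$. The matrix $[B,A_\Delta B,\dots,A_\Delta^{m-1}B]$ tends to the controllability matrix, which has rank $m$. It is the product of $[B,e^{\Delta A}B,\dots,e^{(m-1)\Delta A}B]$ by a matrix with entries $O(\Delta^{1-m})$. By the Cauchy–Binet formula, some $m$ of the columns $e^{j\Delta A}B_i$ have a determinant of modulus at least $c\Delta^{m(m-1)}$.

Call $g_1,\dots,g_m$ the corresponding test functions. We claim that
$$|\det(Z_{g_1}(v),\dots,Z_{g_m}(v))|\ge c'\varrho^m r^{m(m-1)}e^{-SN}.\tag{14}$$
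Indeed, $\det e^{As_0}\ge e^{-SN}$, and the first error in (13) is $o(\Delta^{m(m-1)})$. All columns are bounded, so the second error changes the determinant by $O(e^{-(S+2)N})$. This is negligible, because the right-hand side of (14) exceeds $c'e^{-(S+1)N}$.

*Step 2: one point.* Apply Step 1 to $u$, with $s_0=0$ and one fixed large $N$. We get test functions $g_1^u,\dots,g_m^u$ whose norms are bounded above and whose determinant (14) is bounded below, uniformly in $u$. The covariance of $Z_h(u)$ is bounded, since $|Z_g(u)|\le c\|g\|_W$. By (12), so is its inverse.

*Step 3: two points.* Fix a large $N_1$. Let $N(u,v)$ be the least $N\ge N_1$ for which $\Gamma(v,N)\not\subset\Gamma(u,MN)+e^{-\varepsilon N}$, or $+\infty$ if there is none. Suppose $N=N(u,v)$ is finite. In Step 1, we can then choose $x$ and $s_0$ with $\psi_{s_0}x$ at distance at least $r$ from $\Gamma(u,MN)$. This gives
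$$Z_{g_j}(u)=O(e^{-(S+2)N}).$$

For $\ell=1$, use $g_1,\dots,g_m$ in (12). For $\ell=2$, use $g^u_1,\dots,g^u_m,g_1,\dots,g_m$; the resulting matrix is block triangular up to $O(e^{-(S+2)N})$. In both cases, (12) and (14) bound the density by
$$w(u,v)=c\,e^{(S+K\varepsilon)N(u,v)}.$$
By (c), we have $\nu\{v:N(u,v)>N\}\le e^{-\ell H'N}$ for $N\ge N_1$. Since $S+K\varepsilon<\ell H'$, the function $w$ is integrable. $\square$

*Proof of item 1.* Choose an ergodic $\mu$ with $S(A)<2\mathcal H_\mu$, and apply Lemma 9 with $\ell=2$. For $0<\rho\le1$, let
$$I_\rho=\rho^{-m}\,\nu\{u:|Z_h(u)|\le\rho\}.$$
The mean of $Z_h(u)$, its covariance and the inverse covariance are bounded, so $\mathbb E I_\rho\ge c_1>0$. Integrability of $w$ gives $\mathbb EI_\rho^2\le c_2$. By the Cauchy–Schwarz inequality,
$$\mathbb P\big(\min_E|Z_h|\le\rho\big)\ge\mathbb P(I_\rho>0)\ge c_1^2/c_2.$$
Letting $\rho\to0$, we find that $Z_h$ vanishes somewhere on $E$ with positive probability. By (b), $E$ consists of pairs of distinct points of $\mathcal R$. This proves item 1.

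*Proof of item 2.* By the variational principle, it suffices to prove the following statement.

$(\ast)$ *If $S(A)<\mathcal H_\mu$, then almost surely there is no set of full $\mu$-measure on which $T$ is injective.*

Apply Lemma 9 with $\ell=1$. For $\alpha>0$, put
$$Y(\alpha)=\liminf_{j\to\infty}\;j^m\,(\nu\otimes\nu)\{(x,x'):|x-x'|<\alpha,\ |T(x)-T(x')|\le1/j\}.$$
Fatou's lemma gives
$$\mathbb EY(\alpha)\le c\iint_{|x-x'|<\alpha}w\,d\nu\,d\nu.$$
The diagonal is null, because $w$ is integrable and infinite there. So this bound tends to zero with $\alpha$. Since $Y$ is monotone, $Y(\alpha)\to0$ almost surely.

Now suppose $T$ is injective on a set of full measure. It is then injective on a compact set $E'\subset E$ with $\nu(E')\ge1/2$. Partition $T(E')$ into $O(j^m)$ Borel sets of diameter at most $1/j$. By the Cauchy–Schwarz inequality, the pairs in $E'\times E'$ with $|T(x)-T(x')|\le1/j$ have measure at least $c'j^{-m}$.

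For large $j$, all these pairs satisfy $|x-x'|<\alpha$, by uniform continuity of the inverse of $T|_{E'}$. Thus $Y(\alpha)\ge c'>0$ for all $\alpha$. This has probability zero, which proves $(\ast)$.

*Proof of item 3.* This is a standard dimension count. Let $x\ne x'$ with $f(x)\ne0$. Choose $2n+1$ small times $s_j\ge0$ such that the points $\psi_{s_j}x$ are distinct and differ from all the $\psi_{s_i}x'$. With $h_1$ the first component of $h$, consider the Gaussian vector
$$\big(h_1(\psi_{s_j}x)-h_1(\psi_{s_j}x')\big)_j\in\mathbb R^{2n+1}.$$
By (12), its density is uniformly bounded on a neighborhood of the pair. It is almost surely a Lipschitz function of the pair.

Cover this neighborhood by $O(\rho^{-2n})$ balls of radius $\rho$. The probability that the vector has a zero there, and a Lipschitz constant below a given bound, is $O(\rho^{-2n}\rho^{2n+1})$. It is therefore zero. Countably many neighborhoods and bounds suffice. Finally, any two given equilibria have different outputs almost surely. $\square$

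### 3.3. Proof of Corollary 3

For $m=2n+\lfloor2\mathcal H/\sigma\rfloor+1$, every matrix with rates larger than $\sigma$ satisfies (4). This gives the upper bound.

If $m\sigma<2\mathcal H$, the controllable pairs with rates larger than $\sigma$ and $S(A)<2\mathcal H$ form a nonempty open set. The set of $(h,A,B)$ for which $T$ is not injective on $\mathcal R$ is measurable, being a countable union of closed sets. By Fubini's theorem and items 1 and 3 of Theorem 2, there is an output making the system backward distinguishable for which a set of these pairs of positive measure gives no observer. This gives the lower bound.

The last assertion follows from Theorem 1 if $\mathcal H=0$, and from (6) with $\sigma\to0$ otherwise. $\square$

### 3.4. Proof of Theorem 4

Fix $\theta>0$. Take $\eta$ from Lemma 6 and the sets $F_j$ from (B1). For each $x$, Lemma 7 applies with $\mathcal P=\{x\}\times F_j$, $k=n$ and $a=\mathcal H_\mu+2\theta$.

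The set of $(x,A,B)$ such that $T(x)=T(x')$ for some $x'\in F_j\setminus\{x\}$ is $\sigma$-compact, so Fubini's theorem applies. For almost every Hurwitz pair with $S_n(A)>\mathcal H_\mu+2\theta$, it shows that $T$ separates $\mu$-almost every $x$ from all other points of $\bigcup_jF_j$. Thus $T$ is injective on a set of full measure.

This set contains compact sets of measure arbitrarily close to one. On the image of each of them, the inverse of $T$ is continuous. It extends to a continuous $T^*$ with values in a fixed cube containing $\mathcal X$. Hence $\mathcal E_\mu=0$. Letting $\theta\to0$ along a sequence proves item 1.

Conversely, if $\mathcal E_\mu=0$, there is a sequence $T^*_j$ with $T_j^*(T(x))\to x$ almost everywhere. Then $T$ is injective on a set of full measure. So item 2 follows from $(\ast)$. $\square$

### 3.5. Proof of Proposition 5

Let $C$ be the middle-third Cantor set. Smale's horseshoe acts on $C\times C$ by
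$$(\alpha,\beta)\mapsto(3\alpha,\beta/3)\ \text{ if }\alpha\le\tfrac13,\qquad(\alpha,\beta)\mapsto(3-3\alpha,1-\beta/3)\ \text{ if }\alpha\ge\tfrac23.$$
Its suspension with return time $1$ is a compact invariant set $\mathcal X$ of a smooth vector field on $\mathbb R^3$. It has entropy $\log2$ and dense periodic orbits. Denote its points by $(\alpha,\beta,t)$, with $t\in[0,1)$ the time elapsed since the last return.

Take $y=(1+\alpha)\phi(t)$, where $\phi$ is smooth, positive on $(1/4,3/4)$ and zero elsewhere. This output extends smoothly to $\mathbb R^3$. Its past determines $t$ and all earlier values of $\alpha$, hence the state.

Since the filter is contracting, each past output produces a unique bounded response on $(-\infty,0]$. Its value $T(x)$ at time $0$ is continuous in $x$. If the filter gives an observer, the argument of Section 2.1 shows that $T$ is injective on $\mathcal R=\mathcal X$.

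Let $K_\alpha=T(\{\alpha\}\times C\times\{0\})$, and let $\Pi_\alpha$ be the time-one map of the filter driven by $(1+\alpha)\phi$. With $\alpha_0=\alpha/3$ and $\alpha_1=1-\alpha/3$, we have
$$K_\alpha=\Pi_{\alpha_0}(K_{\alpha_0})\cup\Pi_{\alpha_1}(K_{\alpha_1}).$$
We use the norm defined by $P$. The two pieces come from the disjoint compact sets $\{\beta\le1/3\}$ and $\{\beta\ge2/3\}$ in the section $t=0$. So their distance exceeds some $2\varepsilon>0$ independent of $\alpha$.

Suppose $\operatorname{tr}F_z\ge-S$. Each $\Pi_\alpha$ is injective and nonexpansive, with Jacobian at least $e^{-S}$. Therefore
$$\operatorname{vol}(K_\alpha+\varepsilon)\ge e^{-S}\big[\operatorname{vol}(K_{\alpha_0}+\varepsilon)+\operatorname{vol}(K_{\alpha_1}+\varepsilon)\big].$$
The infimum of these volumes over $\alpha$ is positive and finite. Hence $2e^{-S}\le1$, that is, $S\ge\mathcal H$. $\square$

## 4. Conclusion

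The poles of a Kazantzis–Kravaris / Luenberger observer do not have to dominate the dynamics one by one. What matters is their total decay rate, compared with the entropy. With zero entropy, they can be placed almost anywhere in dimension $2n+1$. With positive entropy, generic poles of speed $\sigma$ remain usable, at the price of a dimension between $2\mathcal H/\sigma$ and $2\mathcal H/\sigma+2n+1$.

Three questions are left open. The direct and converse conditions differ by the $2n$ largest rates ($n$ in the mean square case), and we have not located the transition inside this gap. The general converse concerns typical outputs rather than a prescribed one. Finally, we have not estimated the modulus of continuity of $T^*$, which is needed to turn slow poles into a quantitative bound on the effect of noise.

## Appendix. Proof of Lemma 6

We use the following result of Yomdin [26], in the form given by Gromov [12, §3]. A complete proof of the underlying algebraic lemma is in [8].

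**Lemma 10 (Yomdin, Gromov).** *For all $n,k\ge1$ there is a number $Y_0(n,k)$ with the following property. Let $F:[0,1]^n\to\mathbb R^n$ be $C^k$ with $|D^kF|\le1$. Then the set $\{|F|\le1\}$ is covered by the images of at most $Y_0$ maps $\varphi:[0,1]^n\to[0,1]^n$ of class $C^k$, such that the derivatives of orders $1$ to $k$ of $\varphi$ and of $F\circ\varphi$ have norm at most $1$.*

The iteration below is the standard one; see [9]. Fix $k$ and a time step $\vartheta>0$. Choose $\kappa>0$ so small that $\kappa^{j-1}|D^j\psi_\vartheta|\le e^{L\vartheta}$ for $1\le j\le k$, and put $\eta=\kappa/2$. Given $x$, define
$$G_i(w)=\kappa^{-1}\big[\psi_{i\vartheta}(x+\kappa w)-\psi_{i\vartheta}x\big].$$
Then $G_{i+1}=g_i\circ G_i$, where the derivatives of orders $1$ to $k$ of $g_i$ are bounded by $e^{L\vartheta}$.

We claim that the set $\{w:|G_i(w)|\le1/2,\ 0\le i\le N\}$ is covered by the images of at most $(Ye^{nL\vartheta/k})^N$ maps $\varphi:[0,1]^n\to\mathbb R^n$, with $Y=Y(n,k)\geq1$, such that:

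- $G_i\circ\varphi$ is $1$-Lipschitz for $0\le i\le N$;
- the derivatives of orders $1$ to $k$ of $G_N\circ\varphi$ are bounded by $1$.

For $N=0$, a translation suffices. Given such a $\varphi$ at step $N$, the chain rule gives $|D^k(G_{N+1}\circ\varphi)|\le c(n,k)e^{L\vartheta}$. Divide the cube into $\lceil(c(n,k)e^{L\vartheta})^{1/k}\rceil^n$ equal subcubes, rescale each to $[0,1]^n$, and apply Lemma 10. The new maps are compositions of $\varphi$ with $1$-Lipschitz maps, so the earlier Lipschitz bounds persist. This proves the claim.

Now choose $k$ with $nL/k<\theta/2$, and then $\vartheta$ with $(\log Y)/\vartheta<\theta/2$. Take $N=\lfloor R/\vartheta\rfloor$. The ball $\mathcal B_R(x,\eta)$ is covered by the images of at most $e^{\theta R}$ maps $x+\kappa\varphi$. Each of them is $\kappa e^{L\vartheta}$-Lipschitz from $[0,1]^n$ to $(\mathbb R^n,d_R)$. Dividing each cube into $O(e^{n\sigma R})$ subcubes gives the required covering. $\square$
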